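# Summing the Feynman diagrams of driven-dissipative Kerr networks: from size-independent error bounds to the exact steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operator-language Feynman rules expand the steady state of a Kerr network in powers of the nonlinearity $U$. Until now the series has been stopped at a fixed order and validated numerically. We bound its remainder, determine its growth, and sum it. The bound holds at every order and is independent of the number of modes. It applies to any local Gaussian generator in which loss exceeds gain, including thermal and squeezed reservoirs and exceptional points. For vacuum loss at rate $\kappa$, the optimally truncated error at weak coupling is at most $\exp[-c(\kappa/|U|)\ln(\kappa/|U|)]$. The associated growth $(N/\ln N)^N$ of the coefficients is attained by the single cavity, and on every graph for almost every hopping strength. When $U$ and the detuning have opposite signs, the Borel integral of the single cavity diverges at every coupling. The diagrams nevertheless determine the exact answer. Summed first at fixed power of the drive and then over that power, they give the steady state of every finite network with vacuum loss, for all $U$ and all drive strengths, the bistable regime included.

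## I. Introduction

A perturbation series becomes a controlled method once one knows how far a partial sum is from the truth, how fast the terms grow, and whether they determine the exact value. For the anharmonic oscillator the answers are classical: the coefficients grow factorially, and Borel summation recovers the energy [1].

Ehlers, Nguyen and Soh [2] recently constructed Feynman rules for expanding a Lindblad steady state about a Gaussian generator. They used them to compute non-Gaussian photon correlations of Kerr cavities, rings and chains. Their series comes without an error bound, and its accuracy is established by comparison with exact numerics or trajectories. Its divergence is inferred from computed coefficients and a plausibility argument. The construction excludes exceptional points, and Borel or Padé resummation is proposed for stronger coupling.

This paper answers all three questions for the Kerr series. First, the remainder after $N$ orders obeys an explicit bound that does not contain the number of modes (Sec. III). Second, for vacuum loss this bound has the correct growth with $N$, and Borel summation fails at the single-cavity parameters used for the convergence study of Ref. [2] (Sec. IV). Third, a different summation of the same diagrams is exact at every coupling (Sec. V). Section II fixes the setting, Sec. VI states the limits of the results, and the Supplemental Material contains two technical proofs.

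### A. Relation to existing approaches

*Perturbation theory for Lindbladians.* Li, Petruccione and Koch [3] developed superoperator perturbation theory and a partial resummation for open lattices. Linck [4] proved convergence uniformly in time, also at exceptional points, for finite-dimensional generators. The Kerr vertex is unbounded, and its series behaves differently.

*Rigorous bounds for bosons.* Moment estimates and perturbation bounds for bosonic semigroups appear in Ref. [5]. Kuo *et al.* [6] use a contraction condition similar to ours to show that certain Gaussian steady states remain simulable under a Kerr term of inverse-polynomial strength. Here $U$ need not decrease with system size, and all orders are controlled. Semidefinite relaxations [7] give numerical certificates for individual steady states.

*Exact solutions and weak drive.* The single cavity was solved by Drummond and Walls [8], and Sec. IV starts from their formula. Expansions in the drive are standard in photon statistics [9]. Section V shows that for any finite network this expansion is a regrouping of the Kerr diagrams, and that it can be continued to arbitrary drive.

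*Borrowed tools.* The exponential weights are those of Combes and Thomas [10], and weighted number operators are a standard device for lattice bosons [11]. The potential-theoretic argument of Sec. IV B follows Pérez-Marco's treatment of normal forms [12].

## II. Kerr networks and their diagrams

### A. The generator

Consider $K$ modes with
$$
\mathcal L=\mathcal L_0+U\mathcal L_1,\qquad \mathcal L_1\rho=-i[H_1,\rho],\qquad H_1=\tfrac12\sum_ju_j(a_j^\dagger)^2a_j^2, \tag{1}
$$
where $U$ and $u_j$ are real, $|u_j|\le1$, and $\mathcal L_0$ is Gaussian. We identify a normal-ordered operator with its symbol, a polynomial in the $2K$ commuting variables $A=(a_j,\bar a_j)$. On symbols the generator is a differential operator [13], with $\mathcal L_0^\dagger=-T+E$ and $\mathcal L_1^\dagger=V=V_++V_0$:
$$
T=\sum_\mu(\mathcal GA)_\mu\partial_\mu,\qquad E=\sum_\mu f_\mu\partial_\mu+\tfrac12\sum_{\mu\mu'}B_{\mu\mu'}\partial_\mu\partial_{\mu'}, \tag{2}
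$$
$$
V_+=-i\sum_ju_j\big(\bar a_ja_j^2\partial_{a_j}-a_j\bar a_j^2\partial_{\bar a_j}\big),\qquad V_0=-\tfrac i2\sum_ju_j\big(a_j^2\partial_{a_j}^2-\bar a_j^2\partial_{\bar a_j}^2\big). \tag{3}
$$
Here $\mathcal G$ is the drift matrix, $f=(\eta_j,\eta_j^*)$ is the coherent drive, and $B$ is the normally ordered diffusion matrix. The operators $T$ and $V_0$ preserve the degree, $E$ lowers it, and $V_+$ raises it by two.

We call the network *passive*, or speak of vacuum loss, if the undriven Hamiltonian conserves photon number and the jump operators $L_\mu$ are linear in the $a_j$. Then $B=0$ and $\mathcal G=\mathrm{diag}(\Gamma,\Gamma^*)$. The Kerr cavity, ring and chain of Ref. [2] are passive. We make two assumptions.

*(A1) Loss exceeds gain:* $\mathcal G+\mathcal G^\dagger\ge\kappa>0$.

*(A2) Locality:* the modes occupy a graph whose balls of radius $R$ contain at most $v(1+R)^D$ sites. The drift couples only sites at distance $|j-k|\le r_0$. The absolute row and column sums of $\mathcal G$ and $B$ are at most $g$, and $|\eta_j|\le\eta$ for some $\eta>0$.

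Neither assumption requires weak hopping, weak drive or a diagonalizable drift. Every finite network satisfies (A2) with some constants.

A steady state is a density matrix with finite moments of all orders that solves $\mathcal L\rho=0$. It satisfies $\langle\mathcal L^\dagger X\rangle=0$ for every polynomial $X$. At least one exists (Sec. SI).

### B. The series and its remainder

Working modulo constants, define
$$
\mathcal R=T^{-1}\sum_{k\ge0}(ET^{-1})^k. \tag{4}
$$
The sum terminates on every polynomial, and $\mathcal L_0^\dagger\mathcal RX=\langle X\rangle_0-X$, where $\langle\cdot\rangle_0$ is the Gaussian steady-state average. Stationarity applied to $\mathcal RX$ gives $\langle X\rangle=\langle X\rangle_0+U\langle V\mathcal RX\rangle$. Iteration yields the exact identity
$$
\langle O\rangle-\sum_{n<N}c_nU^n=U^N\big\langle(V\mathcal R)^NO\big\rangle,\qquad c_n=\big\langle(V\mathcal R)^nO\big\rangle_0 . \tag{5}
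$$

If $\mathcal G$ is diagonalizable, $\mathcal R$ divides each nonconstant Wick-ordered eigenoperator by its decay rate, and $\langle\cdot\rangle_0$ extracts the coefficient of the identity. Hence $c_nU^n$ is the order-$n$ diagram of Ref. [2]. Equation (4) also defines it at exceptional points. Below, $O$ is a normal-ordered monomial of degree $d\ge1$.

## III. A remainder bound for any number of modes

Set $\gamma=\kappa/4$, define $\beta>0$ by $g(e^{\beta r_0}-1)=\gamma$, and put
$$
M=2v\sum_{R\ge0}(1+R)^De^{-\beta R},\qquad \nu=\Big(\frac{4M\eta}{\gamma}\Big)^2,\qquad \varepsilon=\frac{8M^3|U|}{\kappa}.
$$
Let $\sigma=0$ for a passive network and $\sigma=2gM/\gamma$ otherwise. Let $\omega_n=\prod_{l=1}^n(\nu+\sigma l)^{1/2}$. None of these constants depends on $K$.

*Result 1.* Under (A1) and (A2), for every real $U$, every steady state and every $N\ge1$,
$$
\boxed{\;\Big|\langle O\rangle-\sum_{n<N}c_nU^n\Big|\le M^d\omega_d\,\varepsilon^N\,W_N\;} \tag{6}
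$$
where
$$
W_N=\begin{cases}\displaystyle e^{-\nu}\sum_{k\ge0}\frac{\nu^k}{k!}\Big(\frac d2+k\Big)^N,&\text{passive},\\[10pt] \displaystyle\prod_{l=1}^N\Big[\nu+(2\sigma+1)\Big(\frac d2+l\Big)\Big],&\text{in general}.\end{cases}
$$

The proof bounds the moments of the interacting state and the coefficients of $(V\mathcal R)^NO$ with the same weights $\omega_n$.

### A. The weighted drift

For a site $o$, let $\mathsf w$ be the diagonal matrix with entry $e^{-2\beta|j-o|}$ for both variables at site $j$. Put $\mathcal G_o=\mathsf w^{1/2}\mathcal G\mathsf w^{-1/2}$. The Schur test gives $\|\mathcal G_o-\mathcal G\|\le\gamma$, so
$$
\mathcal G_o+\mathcal G_o^\dagger\ge2\gamma,\qquad \|e^{-t\mathcal G_o}\|\le e^{-\gamma t}. \tag{7}
$$
Choose $o$ at the site of the row index $\mu$. The entries in that row of $e^{-t\mathcal G}$ are then at most $e^{-\gamma t-\beta|j-o|}$ in modulus, and
$$
\sum_{\mu'}\big|(e^{-t\mathcal G})_{\mu\mu'}\big|\le Me^{-\gamma t}. \tag{8}
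$$

### B. Moments of the interacting state

We show that, for every real $U$,
$$
|\langle X\rangle|\le\omega_n\quad\text{for every normal-ordered monomial $X$ of degree $n$}. \tag{9}
$$

Let $Q_l=\sum_je^{-2\beta|j-o_l|}\bar a_ja_j$. Let $t_n$ be the maximum of $\langle{:}Q_1\cdots Q_n{:}\rangle$ over the centres $o_1,\dots,o_n$, with $t_0=1$ and $t_{-1}=0$. Fix maximizing centres. The symbol $Q_1\cdots Q_n$ depends only on the intensities, so $V$ annihilates it. Stationarity therefore reads
$$
\sum_l\phi_l(TQ_l)=\sum_l\phi_l(EQ_l)+\frac12\sum_{l\ne l'}\phi_{ll'}\Big(\sum_{\mu\mu'}B_{\mu\mu'}\,\partial_\mu Q_l\,\partial_{\mu'}Q_{l'}\Big). \tag{10}
$$
Here $\phi_l(Y)=\langle{:}Y\prod_{i\ne l}Q_i{:}\rangle$, and $\phi_{ll'}$ omits two factors.

Each of these functionals is the trace of ${:}Y{:}$ against a positive operator, namely a weighted sum of terms $a_J\rho a_J^\dagger$ with $a_J$ a product of annihilation operators. They satisfy
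$$
\phi_l(Q_l)=t_n,\qquad \phi_l(1)\le t_{n-1},\qquad \phi_{ll'}(\bar a_ja_j)\le t_{n-1},\qquad \phi_{ll'}(1)\le t_{n-2}.
$$

*Drift.* By Eq. (7), $q=TQ_l-2\gamma Q_l$ is a nonnegative quadratic form. In the passive case it is a Hermitian form in $a$, so ${:}q{:}\ge0$. In general its Weyl quantization is a sum of squares. It exceeds ${:}q{:}$ by the constant $\frac12\sum_j\partial_{a_j}\partial_{\bar a_j}q\le gM/2$. Thus $\phi_l(TQ_l)\ge2\gamma t_n-\frac12gMt_{n-1}$, and the last term is absent in the passive case.

*Drive.* By the Cauchy–Schwarz inequality, the drive contributes to $\phi_l(EQ_l)$ at most
$$
2\eta(Mt_nt_{n-1})^{1/2}\le\gamma t_n+\gamma\nu t_{n-1}.
$$

*Diffusion.* The contribution to $\phi_l(EQ_l)$ is at most $\frac12gMt_{n-1}$. The argument of $\phi_{ll'}$ is quadratic, with coefficients of total modulus at most $gM$. Each of its monomials has $|\phi_{ll'}|\le t_{n-1}+t_{n-2}$, again by Cauchy–Schwarz.

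Dividing Eq. (10) by $n\gamma$, we obtain in both cases
$$
t_n\le\nu t_{n-1}+\tfrac12\sigma n\,(t_{n-1}+t_{n-2}).
$$
Since $g\ge\kappa/2$, either $\sigma=0$ or $\sigma\ge1$. Induction then gives $t_n\le\omega_n^2$.

Placing the centres at the sites in $J$ shows that $\langle a_J^\dagger a_J\rangle\le t_{|J|}$. Hence $|\langle a_I^\dagger a_J\rangle|\le\omega_{|I|}\omega_{|J|}\le\omega_{|I|+|J|}$, which is Eq. (9).

### C. Propagators and vertices

Let $|X|_1$ be the sum of the moduli of the coefficients of $X$. Using Eq. (8) directly in this norm would cost a factor $M$ for every line in every propagator. We avoid this by changing the norm.

For a linear symbol $\ell$, put
$$
\|\ell\|=\sup_{t\ge0}e^{\gamma t}|e^{-tT}\ell|_1 .
$$
Then $|\ell|_1\le\|\ell\|\le M|\ell|_1$ and $\|e^{-tT}\ell\|\le e^{-\gamma t}\|\ell\|$. For $X$ homogeneous of degree $n$, let $\|X\|$ be the infimum of $\sum_i\prod_{l=1}^n\|\ell_{il}\|$ over all representations $X=\sum_i\prod_l\ell_{il}$. This norm is submultiplicative, and $|X|_1\le\|X\|\le M^n|X|_1$. Because $e^{-tT}$ acts factor by factor,
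$$
\|T^{-1}X\|\le\frac{\|X\|}{\gamma n}. \tag{11}
$$

A first-order operator replaces one linear factor of a product, and a second-order operator replaces two. Counting these choices in Eqs. (2) and (3) gives the following bounds on degree $n$:
$$
\|f\cdot\partial\|\le n\eta,\qquad \|\tfrac12B\,\partial\partial\|\le\binom n2g,\qquad \|V_+\|\le nM^3,\qquad \|V_0\|\le\binom n2M^2. \tag{12}
$$

For a polynomial with homogeneous parts $X_n$, define $\|X\|_\omega=\sum_{n\ge1}\omega_n\|X_n\|$. Equations (11) and (12) give
$$
\|ET^{-1}\|_\omega\le\frac{\eta}{\gamma\sqrt\nu}+\frac{g}{2\gamma\sigma}\le\frac12,
$$
where the second term is absent in the passive case. The sum in Eq. (4) therefore has norm at most two. For $X$ of degree at most $2p$, it follows that
$$
|U|\,\|V_+\mathcal RX\|_\omega\le\varepsilon\,[\nu+2\sigma(p+1)]\,\|X\|_\omega,\qquad |U|\,\|V_0\mathcal RX\|_\omega\le\varepsilon\,p\,\|X\|_\omega. \tag{13}
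$$
The first operation raises the bound $p$ by one, and the second leaves it unchanged.

### D. Summing the routes

Expand $(V\mathcal R)^N$ into $2^N$ words in $V_+\mathcal R$ and $V_0\mathcal R$. Start from $p=d/2$ and $\|O\|_\omega\le M^d\omega_d$. At step $l$ the two factors in Eq. (13) add up to at most $\varepsilon[\nu+(2\sigma+1)(d/2+l)]$. This gives the general form of $W_N$.

For $\sigma=0$, represent the bound $p$ by $y^p$. The sum over words is then $\varepsilon^N$ times
$$
(\nu y+y\partial_y)^Ny^{d/2}\Big|_{y=1}=e^{-\nu y}(y\partial_y)^N\big(e^{\nu y}y^{d/2}\big)\Big|_{y=1},
$$
which is the passive form of $W_N$.

Finally, $(V\mathcal R)^NO$ has no constant term. By Eq. (9), its expectation value is bounded by its norm $\|\cdot\|_\omega$. Together with Eq. (5), this proves Result 1.

### E. Optimal truncation

In the passive case, insert the inequality $x^N\le(N/e\theta)^Ne^{\theta x}$ with $\theta=\ln(1+N/\nu)$, as is usual for Poisson moments [14]. Equation (6) becomes
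$$
\Big|\langle O\rangle-\sum_{n<N}c_nU^n\Big|\le M^d(\nu+N)^{d/2}\left[\frac{\varepsilon N}{\ln(1+N/\nu)}\right]^N. \tag{14}
$$
Suppose that $\varepsilon\le\frac12$ and $\Lambda=\ln(1/\varepsilon\nu)\ge3$, and choose $N_*=\lfloor\Lambda/6\varepsilon\rfloor$. Then $N_*/\nu\ge\Lambda e^\Lambda/12\ge e^{\Lambda/2}$, so the bracket is at most $\frac13$. The error is at most
$$
M^d(\nu+N_*)^{d/2}\,3^{-N_*},\qquad N_*\asymp\frac{\kappa}{|U|}\ln\frac{\kappa^3}{|U|\eta^2},
$$
for any $K$.

For a general Gaussian $\mathcal L_0$ and small $\varepsilon$, take $N=\lfloor1/[2e(2\sigma+1)\varepsilon]\rfloor$. Every factor of $\varepsilon^NW_N$ is then at most $1/e$, and the error is $O(e^{-c\kappa/|U|})$, again uniformly in $K$.

## IV. Large orders and the failure of Borel summation

### A. The driven Kerr cavity

Take one mode with $u=1$, detuning $\Delta$ and loss rate $\kappa$. Write $z=\kappa/2+i\Delta$ and $\alpha=\eta/z\ne0$, and let $O=a^\dagger a$.

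*Result 2.* The coefficients obey
$$
\boxed{\;\limsup_{N\to\infty}\frac{e\ln N}{N}\,|c_N|^{1/N}=\frac1{2|z|}\;} \tag{15}
$$
so the series diverges for every $U\ne0$. Its Borel transform $\mathcal B(\tau)=\sum_Nc_N\tau^N/N!$ is entire. If $\Delta\ge0$, the Borel integral $U^{-1}\int_0^\infty e^{-\tau/U}\mathcal B(\tau)\,d\tau$ equals the exact photon number for all sufficiently small $U>0$. If $\Delta<0$, it diverges for every $U>0$.

Negative $U$ is covered by the symmetry $(\Delta,U)\to(-\Delta,-U)$. The convergence study of Ref. [2] has $\Delta=-\kappa$ and $U>0$, so its series is not Borel summable.

*(i) The exact solution between its poles.* Put $\lambda=-i/2z$, $x=2|\alpha|^2$ and $w=1/U$. The Drummond–Walls photon number [8] is
$$
n(w)=\frac{x\,\partial_xG}{2G},\qquad G=\sum_{k\ge0}\frac{x^k}{k!}\prod_{l=1}^{k-1}\frac{w^2}{(w-\lambda l)(w-\lambda^*l)}. \tag{16}
$$
Note that $\operatorname{Im}\lambda\ne0$ and $\operatorname{Re}\lambda=-\Delta/2|z|^2$.

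Remove discs of radius $\delta_0=|\operatorname{Im}\lambda|/3$ about the points $\lambda j$ and $\lambda^*j$, $j\ge1$. Outside these discs the product in Eq. (16) is at most $C^k$. Indeed, if $|w|\ge2|\lambda|k$, each ratio $|w/(w-\lambda l)|$ is at most two. Otherwise the numerators are below $2|\lambda|k$, while the distances $|w-\lambda l|$, in increasing order, are at least $\delta_0,|\lambda|/2,2|\lambda|/2,3|\lambda|/2,\dots$. The same holds for $\lambda^*$.

For $k\le|w|^{1/2}$ and large $|w|$, Cauchy's estimate on $|U|=1/(2|\lambda|k)$ bounds the Taylor remainder of the product after $N$ terms by $2\cdot4^k(2|\lambda|k|U|)^N$. The terms with $k>|w|^{1/2}$, and their Taylor polynomials, add up to less than any power of $1/|w|$.

Thus $G$ and $x\partial_xG$ have asymptotic expansions in $1/w$ that are uniform outside the discs, with leading terms $e^x$ and $xe^x$. So does $n$. Its coefficients are the $c_N$, by Result 1 on the real axis.

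*(ii) Residues.* Put $\vartheta=z/z^*$, so that $|1+\vartheta t|\ge\kappa/2|z|$ for $t\ge0$. The residue of $G$ at $\lambda j$ receives a contribution from each $k=j+1+r$ with $r\ge0$. Their sum is
$$
p_j=\frac{\lambda x^{j+1}j^{j+1}}{(j+1)!\,j!}\prod_{l=1}^j\frac1{1+\vartheta l/j}\;\sum_{r\ge0}\frac{(-x)^r}{r!}\prod_{i=1}^r\frac{j}{(j+1+i)\,[1+\vartheta(1+i/j)]}.
$$
By dominated convergence, the sum over $r$ tends to $e^{-x/(1+\vartheta)}$. The Stirling and Euler–Maclaurin formulas give
$$
p_j\sim A_0\,j^{-1/2}\frac{x_*^j}{j!},\qquad x_*=x\exp\Big[1-\int_0^1\ln(1+\vartheta t)\,dt\Big],
$$
with $A_0\ne0$. The residue of $x\partial_xG$ has an extra factor $j+1+r$ in the sum, so it is $jp_j[1+o(1)]$.

Inside the $j$th disc, the regular parts of $G$ and $x\partial_xG$ are $e^x+o(1)$ and $xe^x+o(1)$, by the maximum principle. For large $j$, Rouché's theorem shows that $(w-\lambda j)G$ has exactly one zero in the disc, at $w_j=\lambda j+O(p_j)$. There $n$ has a simple pole with residue $\frac12e^{-x}jp_j[1+o(1)]$. We write this residue as $b_jw_j$, so that
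$$
b_j\sim A\,j^{-1/2}\frac{x_*^j}{j!},\qquad A\ne0. \tag{17}
$$
The discs about $\lambda^*j$ contain the conjugate poles, because $n$ is real on the real axis.

*(iii) The Borel transform.* The circles $|w|=|\lambda|(j+\frac12)$ avoid the discs. On them, $(2\pi i)^{-1}\oint n\,w^{N-1}dw$ tends to $c_N$ as $j\to\infty$. Fix one sufficiently large such circle, of radius $R_0$. Then
$$
c_N=2\operatorname{Re}\sum_{|w_j|>R_0}b_jw_j^N+\frac1{2\pi i}\oint_{|w|=R_0}n(w)\,w^{N-1}dw. \tag{18}
$$
Consequently
$$
\mathcal B(\tau)=S(\tau)+S(\tau^*)^*+O(e^{R_0|\tau|}),\qquad S(\tau)=\sum_{|w_j|>R_0}b_je^{w_j\tau}.
$$
With $\xi=x_*e^{\lambda\tau}$, Eq. (17) gives $|S|\le Ce^{\delta_0|\tau|+|\xi|}$. Moreover,
$$
S(\tau)\sim A|\xi|^{-1/2}e^\xi\quad\text{if }\operatorname{Re}\xi\to+\infty,\ \ \operatorname{Im}\xi=O(1),\ \ |\tau|=O(\ln|\xi|). \tag{19}
$$
To see this, note that the weights $|\xi|^j/j!$ concentrate at $j=|\xi|[1+o(1)]$. The terms with $j<|\xi|/2$ are exponentially smaller than $e^{|\xi|}$, and for the others $(w_j-\lambda j)\tau\to0$ uniformly. The error in Eq. (19) is therefore $o(|\xi|^{-1/2}e^{|\xi|})$, while $|e^\xi|\sim e^{|\xi|}$.

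*(iv) Growth of the coefficients.* The bound on $S$ and Cauchy's estimate on $|\tau|=(\ln N-2\ln\ln N)/|\lambda|$ show that the left side of Eq. (15) is at most $|\lambda|=1/2|z|$.

Suppose it were smaller. Then $|c_N|/N!\le(\lambda_1/\ln N)^N$ for large $N$, with $\lambda_1<|\lambda|$. Choose $\lambda_1<\lambda_2<|\lambda|$ and split the series for $\mathcal B$ at $N=e^{\lambda_2|\tau|}$. This gives $\ln|\mathcal B|\le Ce^{\lambda_2|\tau|}\ln|\tau|$ for large $|\tau|$.

On the line $\tau=(t-i\arg x_*)/\lambda$, however, $\xi=|x_*|e^t$ is real, and Eq. (19) applies as $t\to\infty$. The term $S(\tau^*)^*$ is negligible there because $\operatorname{Re}(\lambda/\lambda^*)<1$. Hence $\ln|\mathcal B|\sim|x_*|e^t$ with $t=|\lambda\tau|+O(1)$. This contradiction proves Eq. (15).

*(v) The Borel integral.* If $\Delta\ge0$, then $\operatorname{Re}w_j\le\delta_0$, and for $w>R_0$ the integral may be taken term by term. It equals
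$$
2\operatorname{Re}\sum_{|w_j|>R_0}\frac{b_jw}{w-w_j}+\frac1{2\pi i}\oint_{|w'|=R_0}\frac{n(w')\,w\,dw'}{w'(w-w')}.
$$
Expanding the contour through the circles of step (iii) shows that this is $n(w)$.

If $\Delta<0$, then $\xi$ spirals outward as $\tau\to+\infty$ and crosses the positive real axis infinitely often. At each crossing $\operatorname{Im}\xi$ sweeps through $[-2\pi,2\pi]$ at a speed of order $|\xi|$. On an interval of $\tau$ of length at least $c/|\xi|$, Eq. (19) therefore gives $\mathcal B\ge c|\xi|^{-1/2}e^{|\xi|}$. The factor $e^{-\tau/U}$ is only a power of $|\xi|$, so the integrals over these intervals tend to infinity. The Borel integral does not exist, even as an improper integral. This completes the proof of Result 2.

### B. Rings, chains and other graphs

The same growth occurs in networks. Take any finite graph with uniform loss, arbitrary detunings and hopping $J$ on its edges. Assume $\eta_0\ne0$ and $u_0=1$, and let $O=a_0^\dagger a_0$. Then, for Lebesgue-almost every real $J$,
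$$
0<\limsup_{N\to\infty}\frac{\ln N}{N}\,|c_N(J)|^{1/N}<\infty. \tag{20}
$$

To prove this, continue both blocks of $\mathcal G$ analytically in $J$. In a sufficiently thin rectangle about any interval $(-J_0,J_0)$, assumption (A1) holds with $\kappa/2$ in place of $\kappa$. The norm estimates of Secs. III C and III D use only (A1) and (A2), so they remain valid.

In the passive case $\langle X\rangle_0=X(\mathcal G^{-1}f)$, and Eq. (8) bounds every component of $\mathcal G^{-1}f$ by $\sqrt\nu$. Hence $c_N(J)$ is analytic in the rectangle, and $|c_N(J)|\le(CN/\ln N)^N$ there for $N\ge2$. The functions
$$
h_N(J)=N^{-1}\ln|c_N(J)|-\ln(N/\ln N)
$$
are subharmonic and have a common upper bound $C'$.

Suppose $h_N\to-\infty$ on a real set of positive measure. By Egorov's theorem the convergence is uniform on a compact subset $\mathcal E\not\ni0$ of positive length. Seen from $0$, this subset has harmonic measure $\varpi>0$ in the rectangle with $\mathcal E$ removed. The two-constants theorem [15] gives
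$$
h_N(0)\le\varpi\max_{\mathcal E}h_N+(1-\varpi)C'\to-\infty.
$$
At $J=0$, however, site $0$ is an isolated cavity, and this contradicts Eq. (15).

Since $c_N$ is the limit as $U\to0$ of the remainder divided by $U^N$, the factor $(N/\ln N)^N$ in Eq. (14) cannot be improved beyond a factor exponential in $N$.

## V. The exact steady state from the diagrams

### A. Regrouping by the power of the drive

Consider a passive network, and multiply the drive by a real number $s$. Assign degree one to $s$ and to each $A_\mu$. Then $T$, $E$ and $V_0$ preserve the total degree, and $V_+$ raises it by two. The words with $k$ vertices $V_+$ and $L$ vertices $V_0$ therefore contribute
$$
c_{k,L}\,s^{d+2k}\,U^{k+L}
$$
to the series. Comparison with the power counting of Ref. [2] identifies $c_{k,L}$ as the sum of the $L$-loop diagrams of order $k+L$.

*Result 3.* Let a passive network with any finite number of modes satisfy (A1). Then:

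(a) Each series $\varphi_k(U)=\sum_Lc_{k,L}U^L$ converges near $U=0$ to a rational function without real poles.

(b) For every real $U$, the series $\Phi(\zeta)=\sum_kU^k\varphi_k(U)\,\zeta^k$ converges near $\zeta=0$. It continues to a meromorphic function on the whole plane with no poles on $\zeta\ge0$.

(c) For all real $U$ and $s$, the steady state is unique and $\langle O\rangle=s^d\Phi(s^2)$.

In particular, at $s=1$, for every $U$ and every drive,
$$
\boxed{\;\langle O\rangle=\lim_{\delta\downarrow0}\sum_{k\ge0}\frac{U^k}{(\delta k)!}\;\lim_{\delta'\downarrow0}\sum_{L\ge0}\frac{c_{k,L}\,U^L}{(\delta'L)!}\;} \tag{21}
$$
where factorials of nonintegers denote values of the gamma function.

Equation (21) follows from (a)–(c) by applying Mittag-Leffler's theorem [16] twice. That theorem concerns a power series $\sum_kf_k\zeta^k$ with positive radius whose sum continues analytically along the segment $[0,\zeta]$. It states that $\sum_kf_k\zeta^k/(\delta k)!$ tends to the continuation as $\delta\downarrow0$.

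### B. The drive as a compact perturbation

We now prove (a)–(c). In the Schrödinger picture write $\mathcal L=-\mathcal N+\mathcal J+s\mathcal D$, with
$$
\mathcal NY=ZY+YZ^\dagger,\qquad \mathcal JY=\sum_\mu L_\mu YL_\mu^\dagger,\qquad \mathcal DY=[F,Y].
$$
Here $Z=\mathbf a^\dagger\Gamma\mathbf a+iUH_1$ and $F=\sum_j(\eta_ja_j^\dagger-\eta_j^*a_j)$.

Let $Y_{mn}$ be the block of $Y$ between the sectors with $m$ and $n$ photons, and let $\kappa'=\|\Gamma+\Gamma^\dagger\|$. Because $H_1$ is Hermitian and conserves photon number, $\|e^{-tZ}\|\le e^{-\kappa mt/2}$ on the $m$-photon sector, whatever the value of $U$. On a block $(m,n)\ne(0,0)$ we therefore have, in trace norm,
$$
\|\mathcal N^{-1}\|\le\frac2{\kappa(m+n)},\qquad \|\mathcal J\|\le\kappa'\sqrt{mn},\qquad \|\mathcal D\|\le C\sqrt{m+n+1}. \tag{22}
$$
The bound on $\mathcal J$ follows from the Cauchy–Schwarz inequality on rank-one operators. The map $\mathcal N$ preserves the block, $\mathcal J$ lowers both indices by one, and $\mathcal D$ changes one index by one.

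Write $\rho=|0\rangle\langle0|+Y$, and eliminate $Y_{00}$ by the condition $\operatorname{Tr}Y=0$. The $(0,0)$ component of $\mathcal L\rho=0$ may be dropped, since it follows from the others by trace preservation. Give the remaining blocks the Banach norm
$$
\sum_{(m,n)\ne(0,0)}y^{m+n}\|Y_{mn}\|_1,\qquad y\ge2,\quad y^2\ge2\kappa'/\kappa .
$$

By Eq. (22), $\|\mathcal J\mathcal N^{-1}\|\le\frac12$. On the blocks with $m+n\ge k$, the norm of $\mathcal D\mathcal N^{-1}$ is $O(k^{-1/2})$. The remaining blocks span a finite-dimensional space, so $\mathcal D\mathcal N^{-1}$ is compact. The steady-state equation becomes
$$
(1-s\mathcal K)\,\mathcal NY=s\,(1-\mathcal J\mathcal N^{-1})^{-1}\mathcal D|0\rangle\langle0|,\qquad \mathcal K=(1-\mathcal J\mathcal N^{-1})^{-1}\mathcal D\mathcal N^{-1}, \tag{23}
$$
with $\mathcal K$ compact.

By the Riesz–Schauder theorem [17], $(1-s\mathcal K)^{-1}$ is meromorphic in $s$. It has a pole only where $\mathcal LY=0$ has a nonzero traceless solution in this space. Section SII shows that there is no such solution for real $s$.

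Every steady state belongs to this space. Indeed, Eq. (9) bounds the probability $P_n$ of finding $n$ photons by $(K\nu)^n/n!$, with $\nu$ evaluated at the drive $s\eta$, and positivity gives $\|\rho_{mn}\|_1\le\sqrt{P_mP_n}$. The steady state is therefore unique, and $\langle O\rangle$ is a meromorphic function of $s$ without real poles.

It remains to identify the Taylor coefficients in $s$. Those of the state satisfy
$$
(\mathcal N-\mathcal J)\rho^{(q)}=\mathcal D\rho^{(q-1)},\qquad \operatorname{Tr}\rho^{(q)}=0\quad(q\ge1),\qquad \rho^{(0)}=|0\rangle\langle0|. \tag{24}
$$
The matrix $\rho^{(q)}$ is supported on the blocks with $m+n\le q$. Equation (24) is thus a finite block-triangular system, affine in $U$ and invertible for real $U$. Its solution is rational in $U$ and has no real poles.

Now take the coefficient of $s^q$ in Eq. (5). The operator $(V\mathcal R)^NO$ is a polynomial in $s$, so the right side contributes $O(U^N)$. The Taylor series of $\operatorname{Tr}O\rho^{(q)}$ in $U$ is therefore $\sum_Lc_{k,L}U^{k+L}$ if $q=d+2k$, and zero otherwise. This proves Result 3.

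### C. Evaluating the sums

The inner limit in Eq. (21) need not be taken in practice. Equation (24) gives $\varphi_k$ exactly from at most $\binom{2K+d+2k}{d+2k}$ unknowns, a number polynomial in $K$ at fixed $k$. For the photon number of one cavity,
$$
\varphi_0=|\alpha|^2,\qquad \varphi_1(U)=-\frac{2|\alpha|^4(\Delta+U/4)}{\kappa^2/4+(\Delta+U/2)^2}.
$$
The value $\varphi_1(0)$ is the first-order diagram of Ref. [2]. The full function sums loop diagrams of every order and contains the two-photon resonance at $\Delta=-U/2$.

Since $\Phi$ is meromorphic in the plane, the Nuttall–Pommerenke theorem [18] applies to the outer sum. For every $\epsilon>0$ and every bounded interval of drive powers, the diagonal Padé approximant $[m/m]$ in $\zeta$ has error below $\epsilon^m$ outside a set whose length tends to zero as $m\to\infty$.

## VI. Discussion

*Essential property.* All three results rest on the fact that the Kerr term conserves photon number. It drops out of the moment balance (10) and of the decay estimate (22). For vacuum loss, the moments are then bounded by those of a coherent state, which produces the logarithm in Eq. (14). The drive is a compact perturbation at any $U$, which produces the exact summation.

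*Behaviour of the series.* Ordered by powers of $U$, the diagrams diverge, and even for one cavity they need not be Borel summable. Ordered by powers of the drive, they require no additional nonperturbative input. Equation (21) holds also where mean-field theory is bistable.

*Limits.* The constants in Result 1 are explicit but conservative, and they do not certify the numerical values of Ref. [2] at $U\approx0.1\kappa$. Result 3 holds for every finite $K$, but no rate uniform in $K$ is claimed. Assumption (A1) is stronger than stability of $\mathcal L_0$. It excludes a detuned parametric pump that exceeds the loss, for which the Kerr cavity can undergo a first-order transition to a bright state [19]. Emitters, cubic vertices and counting cumulants are not treated.

*Outlook.* It remains open whether networks are ever Borel summable at generic hopping, and whether Eq. (21) has an analogue for thermal reservoirs.

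## Supplemental Material

### SI. Existence of a steady state

Let $\hat N$ be the total photon number. The operator $F_p={:}\hat N^p{:}$ is a nondecreasing function of $\hat N$. The drift estimate of Sec. III B, taken with unit weights, gives
$$
\mathcal L^\dagger F_p\le-\kappa pF_p+C_p(1+\hat N)^{p-1/2}\le-\tfrac12\kappa pF_p+C_p'.
$$

Compress the Hamiltonian and the jump operators with the projector $\Pi$ onto $\hat N\le n$. The compressed generator maps $F_p$ to
$$
\Pi(\mathcal L^\dagger F_p)\Pi-[F_p(n+1)-F_p(n)]\sum_\mu\Pi L_\mu^\dagger(1-\Pi)L_\mu\Pi ,
$$
and so obeys the same inequality. It is finite dimensional and has a steady state, whose moments are bounded uniformly in $n$.

A subsequence of these states converges together with all moments. Each matrix element of $\mathcal L\rho$ involves only finitely many elements of $\rho$, so the limit is a steady state.

### SII. Absence of real poles

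The argument is of the usual irreducibility type [20], written out here for unbounded operators. Let $s$ be real. Suppose that $Y\ne0$ is traceless, has finite norm in the space of Sec. V B, and satisfies $\mathcal LY=0$. We may take $Y$ Hermitian.

Write $Y=Y_+-Y_-$, with support projectors $P_\pm$. Both parts are nonzero. The operator $y^{\hat N}|Y|=y^{\hat N}Y\operatorname{sgn}Y$ is trace class, so $Y_\pm$ have exponential moments and all traces below converge. Put $Z_s=Z-sF$. Then
$$
\mathcal LY=\mathcal JY-Z_sY-YZ_s^\dagger,\qquad Z_s+Z_s^\dagger=\sum_\mu L_\mu^\dagger L_\mu .
$$

*(i) Both parts are stationary.* We have
$$
0=\operatorname{Tr}P_+\mathcal LY=-\operatorname{Tr}(1-P_+)\mathcal JY_+-\operatorname{Tr}P_+\mathcal JY_- .
$$
Both traces on the right are nonnegative and must vanish. Thus $\mathcal JY_+$ is supported on $P_+$. Likewise, $\mathcal JY_-$ is supported on $P_-$.

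The operator $\Xi=\mathcal LY_+=\mathcal LY_-$ therefore satisfies $(1-P_\pm)\Xi(1-P_\pm)=0$. Only its blocks between $P_+$ and $P_-$ can be nonzero.

Let $\psi_\pm$ be eigenvectors of $Y_\pm$ with eigenvalues $q_\pm>0$. Since $L_\mu\psi_\pm$ lies in the range of $P_\pm$, we have $\langle\psi_-|Z_s+Z_s^\dagger|\psi_+\rangle=0$. The two expressions for $\Xi$ give
$$
\langle\psi_-|\Xi|\psi_+\rangle=-q_+\langle\psi_-|Z_s|\psi_+\rangle=+q_-\langle\psi_-|Z_s|\psi_+\rangle .
$$
Hence $\Xi=0$.

*(ii) Their annihilators are invariant.* Let $\mathcal A_\pm$ be the space of Fock-basis sequences $\chi$ of at most polynomial growth with $Y_\pm\chi=0$. For such a sequence,
$$
0=\langle\chi|\mathcal LY_\pm|\chi\rangle=\sum_\mu\langle L_\mu^\dagger\chi|Y_\pm|L_\mu^\dagger\chi\rangle ,
$$
so $L_\mu^\dagger\chi\in\mathcal A_\pm$. By (A1), the $L_\mu$ span all the $a_j$. Thus $\mathcal A_\pm$ is invariant under every creation operator.

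*(iii) Contradiction.* Every $\psi_-$ lies in $\mathcal A_+$. By step (ii), $\langle a_J^\dagger\psi_-|\psi_+\rangle=0$ for all $\psi_-$ and $J$, which means that $a_J\psi_+\in\mathcal A_-$. Applying step (ii) again gives
$$
\langle\psi_-|a_I^\dagger a_J|\psi_+\rangle=0\quad\text{for all }I,J.
$$
Because $\|y^{\hat N}\psi_+\|<\infty$, the power series of every displacement operator converges on $\psi_+$. All displacement operators therefore have zero matrix element between $\psi_+$ and $\psi_-$. This contradicts the irreducibility of the Fock representation, so $Y=0$.
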